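\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Sub}{{\rm Sub}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\inn}{{\rm inn}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\GL}{{\rm GL}}
\newcommand{\NC}{{\rm (NC)}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cyc}[1]{\langle #1\rangle}
\let\Ga=\Gamma
\let\Lam=\Lambda

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

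\title{Periodic Elements and the Dynamics of Automorphisms of Discrete Groups $G$ on Sub$_G$, with Applications to Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Palit, Prajapati and Shah on distal and expansive actions of automorphisms of a lattice in a connected Lie group on its Chabauty space of subgroups. The main observation holds in every countable discrete group: under the iterates of a suitable power of an automorphism, a cyclic subgroup converges to its subgroup of periodic elements. It follows that an automorphism of any finitely generated group acts distally on the cyclic subgroups if and only if it has finite order. We also show that no automorphism acts expansively on the cyclic subgroups if the group has an element of infinite order. The description of the class $\NC$ for lattices, and the comparison with the action on the subgroups of the ambient Lie group, are obtained from a congruence argument and Poincar\'e recurrence. We do not use the structure theory of lattices, apart from their finite generation.
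\end{abstract}

\section{Introduction}

Let $T$ be a homeomorphism of a metrizable space $X$. It is {\it distal} if no orbit of $T\times T$ outside the diagonal of $X\times X$ has a point of the diagonal in its closure. It is {\it expansive} for a compatible metric $d$ if there is a $\delta>0$ such that $\sup_{n\in\Z}d(T^n(x),T^n(y))>\delta$ whenever $x\ne y$.

We are concerned with these properties when $X$ is a space of subgroups. The closed subgroups of a second countable locally compact group $G$ form a compact metrizable space $\Sub_G$ in the Chabauty topology. Every $T\in\Aut(G)$ acts on it by a homeomorphism, which preserves the subspace $\Sub^a_G$ of abelian subgroups and the subspace $\Sub^c_G$ of discrete cyclic subgroups. We say that $T$ belongs to the class $\NC$ if there is no nontrivial closed cyclic subgroup $A$ with $T^{n_k}(A)\to\{e\}$ for some sequence $\{n_k\}\subset\Z$.

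Shah and Yadav \cite{SY} introduced the class $\NC$ and studied distal actions on $\Sub_G$ for connected Lie groups. Expansive actions were taken up by Prajapati and Shah \cite{PrS}. Palit and Shah \cite{PaS} treated distality for lattices in simply connected solvable groups and in semisimple groups. Lattices $\Ga$ in arbitrary connected Lie groups $G$ were then treated by Palit, Prajapati and Shah \cite{PPS}. Their main theorem (Theorem 4.5 there) describes the automorphisms of $\Ga$ in $\NC$, and shows that only those of finite order act distally on $\Sub^c_\Ga$. Under certain conditions on $G$, it also relates the actions on $\Sub_\Ga$ and $\Sub_G$. They show further that an infinite lattice has no automorphism acting expansively on $\Sub^c_\Ga$ (Theorem 5.4), and they prove analogous results for polycyclic groups (Theorems 4.4 and 5.2). More recent work \cite{CS,CLS,LS} deals with spaces of one-parameter subgroups, and we know of no other proof of these theorems.

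The proof in \cite{PPS} analyses the maximal solvable normal subgroup of $\Ga$ and the quotient by it. It then combines the polycyclic case with the nilpotent and semisimple cases from \cite{PaS}, and with Theorem 4.1 of \cite{SY}. Here we prove the whole of the main theorem without any of these results (see Theorem~\ref{main}). We work instead with the subgroup $P$ of $T$-periodic elements. In any countable discrete group, a cyclic subgroup $A$ converges to $A\cap P$ under the iterates of a suitable power of $T$ (Lemma~\ref{limit}). Thus distality on cyclic subgroups means that $A\cap P=A$ for all $A$, while $\NC$ means that $A\cap P\neq\{e\}$ for all nontrivial $A$. Lie groups enter only through two propositions: one shows that $P$ has finite index when $T\in\NC$, and the other describes the automorphisms of $G$ which fix a lattice pointwise. The computation behind Lemma~\ref{limit} also rules out expansivity (Theorem~\ref{expa}). The polycyclic case becomes a corollary, and we never need to know that $\Sub^c_\Ga$ is closed.

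Several of the ideas come from earlier work. The subgroup $P$, and the use of finite sets of roots to show that an element lies in it, occur in \cite{PaS} (Corollary 3.7 and Proposition 3.8). For an automorphism which fixes a subgroup of finite index pointwise, limits as in Lemma~\ref{limit} are studied in the proofs of Theorem 3.10 of \cite{PaS} and Lemma 4.3 of \cite{PPS}. The gain here is that the limit can be found first, with no hypothesis on the group or the automorphism. Lemma~\ref{ratio} is a form of the modular homomorphism familiar from Baumslag--Solitar groups. The two propositions adapt the congruence proof of Selberg's lemma (see \cite{Ni}) and the measure-theoretic proofs of Borel's density theorem by Furstenberg \cite{Fu} and Dani \cite{Da}.

Section 2 contains the two lemmas on discrete groups, and section 3 the two propositions on Lie groups. Distality is treated in section 4 and expansivity in section 5.

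Discrete groups are assumed to be countable. We write $\cyc{x}$ for the cyclic group generated by $x$, $\inn(x)$ for conjugation by $x$, and $Z(G)$ for the centre of $G$. For a connected Lie group $G$ with Lie algebra $\fg$, the kernel of $\Ad:G\to\GL(\fg)$ is $Z(G)$, and $\Aut(G)$ is a Lie group acting continuously on $G$. We use textbook facts on Lie groups (see \cite{Kn}) and quote a few standard algebraic facts where they are needed. Like \cite{PPS}, we take as known that {\it every lattice in a connected Lie group is finitely generated} (see \cite{GS}, Corollary 1.6).

\section{Preliminaries}

A sequence $H_n$ converges to $H$ in $\Sub_G$ exactly when every element of $H$ is the limit of a sequence $h_n\in H_n$, and every cluster point of such a sequence lies in $H$ (see \cite{BP}, Ch.~E). If $\Ga$ is a closed subgroup of $G$, then $\Sub_\Ga$ is a subspace of $\Sub_G$. For discrete $G$, convergence means that each element of $H$ lies in all but finitely many $H_n$, and each element outside $H$ lies in only finitely many. In this case the sets
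$$O_F=\{H\in\Sub_G\mid H\cap F=\emptyset\},\qquad F\subset G\setminus\{e\}\mbox{ finite},$$
form a neighbourhood basis at $\{e\}$.

For a discrete group $G$ and $T\in\Aut(G)$, let
$$P=P(T)=\{x\in G\mid T^n(x)=x\mbox{ for some }n\in\N\}.$$
This is a $T$-invariant subgroup, and $P(T^q)=P(T)$ for $q\ne0$. Each finitely generated subgroup of $P$ is fixed pointwise by some positive power of $T$.

The first lemma describes how the iterates of $T$ can carry one power of an element to another.

\begin{lemma}\label{ratio}
Let $G$ be a discrete group, let $T\in\Aut(G)$ and let $x\in G$ have infinite order. There exist $m\in\Z$ and $r\in\Q$ with $|r|\geq1$ such that, whenever $T^n(x^i)=x^k$ with $i\ne0$, we have $n=jm$ and $k=r^ji$ for some $j\in\Z$.
\end{lemma}

\begin{proof}
Consider the pairs $(n,k/i)\in\Z\times\Q^\times$ with $T^n(x^i)=x^k$ and $i\neq0$. They form a subgroup: if also $T^{n'}(x^{i'})=x^{k'}$, then $T^{n+n'}(x^{ii'})=x^{kk'}$, and $T^{-n}(x^k)=x^i$. Since $n=0$ forces $k=i$, this subgroup projects injectively to $\Z$, so it is cyclic. Take a generator $(m,r)$, and replace it by its inverse if $|r|<1$.
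\end{proof}

\begin{lemma}\label{limit}
Let $G$ be a discrete group, let $T\in\Aut(G)$ and let $A$ be a cyclic subgroup of $G$. There exists $q\in\Z\setminus\{0\}$ such that $T^q$ fixes $A\cap P$ pointwise and $T^{qn}(A)\to A\cap P$ as $n\to\infty$.
\end{lemma}

\begin{proof}
As $A\cap P$ is cyclic, it is fixed pointwise by $S=T^q$ for some $q\ne0$. We claim that the sign of $q$ can be chosen so that, for every $a\in A$, the set
$$E_a=A\cap\{S^{-n}(a)\mid n\geq0\}$$
is finite. This is clear for finite $A$. If $A=\cyc{x}$ is infinite, take $m$ and $r$ from Lemma~\ref{ratio} applied to $S$. Replacing $S$ by $S^{-1}$ changes $m$ to $-m$, so we may assume that $m\geq0$. Then $S^n(x^i)=x^k$ with $n\geq0$ implies $|i|\leq|k|$, and the claim follows.

Every $S^n(A)$ contains $A\cap P$. Conversely, suppose that $y\in S^n(A)$ for infinitely many $n\geq0$, and let $n_0$ be the least of these. Put $a=S^{-n_0}(y)\in A$. Then $S^{-n}(y)$ lies in the finite set $E_a$ for infinitely many $n$. Two of these elements coincide, so $y\in P$. Hence $a\in A\cap P$, and $y=S^{n_0}(a)=a$. Thus $S^n(A)\to A\cap P$.
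\end{proof}

\section{Two properties of lattices in connected Lie groups}

The first property concerns roots and holds for all finitely generated subgroups, discrete or not. Its proof establishes the known fact that a finitely generated real linear group has a subgroup of finite index in which roots are unique.

\begin{proposition}\label{roots}
Let $\Ga$ be a finitely generated subgroup of a connected Lie group $G$.
\begin{enumerate}
\item[$(a)$] $\Ga$ has a characteristic subgroup $\Lam$ of finite index such that $\{y\in\Lam\mid y^k=x^k\}$ is finite for all $x\in\Lam$ and $k\in\N$.
\item[$(b)$] If $\Ga$ is infinite, then it has an element of infinite order.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a basis of $\fg$. Then $\Ad(\Ga)\subset\GL(d,B)$ for a finitely generated subring $B$ of $\R$. By the Nullstellensatz over $\Z$ (see \cite{Ei}, Theorem 4.19), the maximal ideals of $B$ have finite index and their intersection is zero. Choose a maximal ideal $\fm_1$, and then a maximal ideal $\fm_2$ which does not contain the characteristic of $B/\fm_1$. No prime number lies in both. The elements $x\in\Ga$ with $\Ad(x)\equiv I$ modulo both ideals form a subgroup of finite index. A finitely generated group has only finitely many subgroups of each finite index, so this subgroup contains a characteristic subgroup $\Lam$ of $\Ga$ of finite index.

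Let $X,Y\in\Ad(\Lam)$ satisfy $X^p=Y^p$, with $p$ prime. Define a $B$-linear map on $d\times d$ matrices by
$$L(W)=\sum_{i=0}^{p-1}X^iWY^{p-1-i}.$$
Modulo whichever of $\fm_1,\fm_2$ does not contain $p$, the map $L$ is multiplication by $p$. Hence $\det L\ne0$. Since $L(X-Y)=X^p-Y^p=0$, we get $X=Y$. Removing one prime factor at a time, we see that $X^k=Y^k$ implies $X=Y$ for every $k\in\N$.

Consequently, if $x,y\in\Lam$ and $y^k=x^k$, then $y=xz$ with $z\in Z(G)$ and $z^k=e$. Now $Z(G)$ is an abelian Lie group whose group of components is finitely generated, being a quotient of $\pi_1(G/Z(G))$. So there are only finitely many such $z$, which proves $(a)$.

If $\Ga$ is a torsion group, uniqueness of roots shows that $\Ad(\Lam)$ is trivial. Then $\Lam$ is a finitely generated abelian torsion group, so $\Ga$ is finite. This proves $(b)$.
\end{proof}

The second property concerns automorphisms which fix a lattice pointwise. Such automorphisms have been studied, for instance, by Iwamoto \cite{Iw}, and the case below is implicit in the proof of Theorem 4.5 of \cite{PPS}. We prove it directly by recurrence.

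\begin{proposition}\label{rigid}
Let $G$ be a connected Lie group whose radical $N$ is simply connected and nilpotent. Let $K$ be the maximal compact connected normal subgroup of a Levi subgroup, and suppose that $K$ is normal in $G$. If $\sigma\in\Aut(G)$ fixes a lattice $\Delta$ pointwise, then $\sigma^q\in\inn(K)$ for some $q\in\N$.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1:} Let $\fk$ and $\fn$ be the Lie algebras of $K$ and $N$. Write the Levi subalgebra as $\fk\oplus\fs$, where $\fs$ is the sum of its noncompact simple ideals, and put $\fh=\fs+\fn$. Since $[\fk,\fn]\subset\fk\cap\fn=0$, we have a direct sum of ideals $\fg=\fk\oplus\fh$. Thus $G=HK$, where $H$ is the connected Lie subgroup with Lie algebra $\fh$, and $H$ commutes with $K$.

The elements $X\in\fg$ with $\ad X$ nilpotent span $\fh$. Indeed, their span is invariant under all automorphisms of $\fg$, so it is an ideal. It contains the nilpotent ideal $\fn$. It meets each simple ideal of $\fs$ nontrivially, since each contains a copy of $\mathfrak{sl}_2(\R)$, and therefore it contains $\fs$. Finally, it lies in $\fh$, because the compact semisimple algebra $\fk$ has no nonzero ad-nilpotent element. It follows that ${\rm d}\sigma$ preserves $\fh$. It then also preserves $\fk$, which is the derived algebra of the centraliser of $\fh$. Hence $\sigma(K)=K$.

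\medskip
\noindent{\bf Step 2:} Put $\varphi(g)=\sigma(g)g^{-1}$. This map factors through $G/\Delta$ and satisfies
\begin{equation}\label{coc}
\varphi(ug)=\sigma(u)\varphi(g)u^{-1},\qquad u,g\in G.
\end{equation}
Fix $u\in G$. The finite invariant measure on $G/\Delta$ has full support. By Poincar\'e recurrence, there is therefore a dense set of $g\in G$ for which
\begin{equation}\label{rec}
\varphi(u^{n_j}g)\to\varphi(g)\quad\mbox{for some sequence }n_j\to\infty.
\end{equation}

Suppose that $u=\exp X$ with $\ad X$ nilpotent. Then $\Ad(u)$ and $\Ad(\sigma(u))$ are unipotent, so
$$\Ad(\varphi(u^ng))=\Ad(\sigma(u))^n\,\Ad(\varphi(g))\,\Ad(u)^{-n}$$
is a polynomial in $n$. If $g$ satisfies \eqref{rec}, this polynomial is bounded along $\{n_j\}$, and hence constant. Comparing $n=0$ with $n=1$ and letting $g\to e$, we get $\Ad(\sigma(u))=\Ad(u)$. Such elements $u$ generate $H$, so $\varphi(H)\subset Z(G)$. As $H$ is connected, $\varphi(H)$ lies in the identity component of $Z(G)$, and hence in $N$.

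\medskip
\noindent{\bf Step 3:} For $h\in H$ and $k\in K$, the element $\varphi(k)\in K$ commutes with $h$. By \eqref{coc}, $\varphi(hk)=\varphi(h)\varphi(k)\in Z(G)K$. Thus every value of $\varphi$ commutes with $H$, and \eqref{coc} gives
$$\varphi(u^ng)=\varphi(u)^n\varphi(g),\qquad u\in H,\ g\in G,\ n\in\N.$$
Taking $g$ as in \eqref{rec}, we find that $\varphi(u)^{n_j}\to e$. But $\varphi(u)\in N$, and $\exp:\fn\to N$ is a homeomorphism, so $\varphi(u)=e$. Hence $\sigma$ is the identity on $H$.

Since $\fk$ is semisimple, its inner automorphisms have finite index in $\Aut(\fk)$. So ${\rm d}\sigma^q$ agrees with $\Ad(k)$ on $\fk$ for some $q\in\N$ and $k\in K$. Both are the identity on $\fh$, and therefore $\sigma^q=\inn(k)$.
\end{proof}

\section{Distal actions of automorphisms of lattices $\Ga$ on Sub$_\Ga$}

We first read off from Lemma~\ref{limit} what the two dynamical conditions mean for an arbitrary discrete group.

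\begin{proposition}\label{general}
Let $G$ be a discrete group and let $T\in\Aut(G)$.
\begin{enumerate}
\item[$(a)$] $T\in\NC$ if and only if $A\cap P\ne\{e\}$ for every nontrivial cyclic subgroup $A$.
\item[$(b)$] $T$ acts distally on $\Sub^c_G$ if and only if $P=G$. For finitely generated $G$, this holds if and only if $T$ has finite order.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ If $A\cap P=\{e\}$, then $T^{qn}(A)\to\{e\}$ for $q$ as in Lemma~\ref{limit}. If $e\neq y\in A\cap P$, then the $T$-orbit $F$ of $y$ is finite, and no $T^n(A)$ lies in the neighbourhood $O_F$ of $\{e\}$.

$(b)$ Let $A\in\Sub^c_G$. By Lemma~\ref{limit}, the orbit closure of the pair $(A,A\cap P)$ contains $(A\cap P,A\cap P)$, and $A\cap P\in\Sub^c_G$. So distality forces $A\subset P$ for all $A$, that is, $P=G$. Conversely, if $P=G$, then every pair of cyclic subgroups has a finite orbit, so the action is distal. If $G=P$ is finitely generated, it is fixed pointwise by a positive power of $T$.
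\end{proof}

The next theorem contains Theorem 4.5 of \cite{PPS}, and the conditions are numbered as they are there. In that paper, (2) requires $\Ga'$ to contain the largest nilpotent normal subgroup $\Ga_{\rm nil}$ of the lattice, which is the same as containing all its nilpotent normal subgroups. Examples in \cite{PaS} (Example 3.11) and at the end of section 4 of \cite{PPS} show that the conditions are not all equivalent without additional hypotheses.

\begin{theorem}\label{main}
Let $\Ga$ be a lattice in a connected Lie group $G$ or, more generally, a finitely generated subgroup of $G$ with the discrete topology. For $T\in\Aut(\Ga)$, consider the following conditions.
\begin{enumerate}
\item[$(1)$] $T\in\NC$.
\item[$(2)$] Some $T^n$, $n\in\N$, fixes pointwise a subgroup $\Ga'$ of finite index which contains every nilpotent normal subgroup of $\Ga$ and meets every nontrivial cyclic subgroup of $\Ga$ nontrivially.
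\item[$(3)$] The action of $T$ on $\Sub^c_\Ga$ is distal.
\item[$(4)$] The action of $T$ on $\Sub^a_\Ga$ is distal.
\item[$(5)$] The action of $T$ on $\Sub_\Ga$ is distal.
\item[$(6)$] $T$ has finite order.
\end{enumerate}
Then $(1)\Leftrightarrow(2)$ and $(3)\Leftrightarrow(4)\Leftrightarrow(5)\Leftrightarrow(6)$. All six are equivalent if $\Ga$ is nilpotent, and in particular if $G$ is.

Now let $\Ga$ be a lattice, and let $T=\tau|_\Ga$ for some $\tau\in\Aut(G)$ with $\tau(\Ga)=\Ga$. Assume that $G$ has a simply connected nilpotent radical, and that the maximal compact connected normal subgroup $K$ of a Levi subgroup is normal in $G$. Then $(1-6)$ and the following four conditions are all equivalent.
\begin{enumerate}
\item[$(7)$] $\tau\in\NC$.
\item[$(8)$] The action of $\tau$ on $\Sub^a_G$ is distal.
\item[$(9)$] The action of $\tau$ on $\Sub_G$ is distal.
\item[$(10)$] $\tau$ lies in a compact subgroup of $\Aut(G)$.
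\end{enumerate}
If, in addition, the Levi subgroup has no compact factors, they are also equivalent to:
\begin{enumerate}
\item[$(11)$] $\tau$ has finite order.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(6)\Rightarrow(5)\Rightarrow(4)\Rightarrow(3)$ and $(6)\Rightarrow(2)$ are immediate. Proposition~\ref{general} gives $(3)\Rightarrow(6)$. It also gives $(2)\Rightarrow(1)$, since $\Ga'\subset P$.

Assume (1). We show that $\Ga'=P$ satisfies (2). By Proposition~\ref{general}\,$(a)$, $P$ meets every nontrivial cyclic subgroup nontrivially. Let $\Lam$ be as in Proposition~\ref{roots} and let $x\in\Lam$. Some $x^k$, $k\in\N$, is fixed by some $T^l$, $l\in\N$. The $T^l$-orbit of $x$ then lies in the finite set $\{y\in\Lam\mid y^k=x^k\}$, so $x\in P$. Thus $\Lam\subset P$. It follows that $P$ has finite index, so it is finitely generated and is fixed pointwise by some $S=T^n$, $n\in\N$. Replacing $n$ by a multiple, we may assume that $S$ also acts trivially on $\Ga/\Lam$.

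Let $x$ belong to a nilpotent normal subgroup $M$ of $\Ga$, and put $z=x^{-1}S(x)$. As $z\in\Lam$ is fixed by $S$, we have $S^j(x)=xz^j$ for all $j\in\N$. For $k=[\Ga:\Lam]$ we have $x^k\in\Lam$, so $S(x)^k=x^k$. Both $x$ and $S(x)$ lie in $M\,S(M)$, which is nilpotent by Fitting's theorem. In a nilpotent group the torsion elements form a normal subgroup, and roots are unique in the quotient (see \cite{KM}, \S16). Hence $z$ has finite order, and $x\in P$. This proves (2). If $\Ga$ is nilpotent, then (2) forces $\Ga'=\Ga$, so $(2)\Rightarrow(6)$.

Now let $\Ga$, $\tau$ and $G$ be as in the second part. We prove that
$$(10)\Rightarrow(9)\Rightarrow(8)\Rightarrow(7)\Rightarrow(1)\Rightarrow(2)\Rightarrow(10).$$
Assume (10), and suppose that $\tau^{n_j}(A)$ and $\tau^{n_j}(B)$ have the same limit in $\Sub_G$. Passing to a subsequence, we have $\tau^{n_j}\to\alpha$ and $\tau^{-n_j}\to\alpha^{-1}$ for some $\alpha\in\Aut(G)$. By the convergence criterion of section 2, the two limits are $\alpha(A)$ and $\alpha(B)$. So $A=B$, and (9) holds. The implications $(9)\Rightarrow(8)$ and $(7)\Rightarrow(1)$ follow by restriction. We have $(8)\Rightarrow(7)$ because $\{e\}$ is a fixed point of $\tau$ in $\Sub^a_G$, and $(1)\Rightarrow(2)$ was proved above.

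Assume (2). Then $\tau^n$ fixes the lattice $\Ga'$ pointwise. By Proposition~\ref{rigid}, a positive power of $\tau$ lies in the compact group $\inn(K)$. So $\cyc{\tau}$ is contained in finitely many cosets of $\inn(K)$, and (10) holds. This completes the cycle. As $(9)\Rightarrow(5)$ by restriction and $(6)\Rightarrow(2)$, the conditions $(1-10)$ are equivalent.

If the Levi subgroup has no compact factors, then $K$ is trivial, and the last argument gives $(2)\Rightarrow(11)$. Clearly $(11)\Rightarrow(10)$.
\end{proof}

We also recover the equivalences in Theorem 4.4 of \cite{PPS}.

\begin{corollary}\label{poly}
The first part of Theorem~\ref{main} holds for every discrete polycyclic group $\Ga$.
\end{corollary}

\begin{proof}
The group $\Ga$ is finitely generated. By the Auslander--Swan theorem \cite{Au,Sw} it embeds in some $\GL(d,\Z)$, and hence in the connected Lie group $\GL(d,\mathbb C)$.
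\end{proof}

\section{Expansive actions of automorphisms of lattices $\Ga$ on Sub$_\Ga$}

A single element of infinite order is enough to rule out expansivity.

\begin{theorem}\label{expa}
Let $G$ be a discrete group with an element of infinite order, and let $T\in\Aut(G)$. Then every neighbourhood of $\{e\}$ in $\Sub^c_G$ contains the whole $T$-orbit of an infinite cyclic subgroup. In particular, the action of $T$ on $\Sub^c_G$ is not expansive for any compatible metric.
\end{theorem}

\begin{proof}
Let $F\subset G\setminus\{e\}$ be finite, let $x$ have infinite order, and let $r$ be as in Lemma~\ref{ratio}. For each $f\in F$ whose $T$-orbit meets $\cyc{x}$, choose $c_f\ne0$ such that $x^{c_f}$ lies in that orbit. By Lemma~\ref{ratio}, every $x^k$ in the orbit of $f$ has $k=r^jc_f$ for some $j\in\Z$.

Choose a prime $p$ which divides none of the $c_f$, and neither the numerator nor the denominator of $r$. Then $p$ divides none of these exponents $k$. So $\cyc{x^p}$ meets the orbit of no element of $F$, that is, $T^n(\cyc{x^p})\in O_F$ for all $n\in\Z$. This proves the first assertion. The second follows because $\{e\}$ is a fixed point.
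\end{proof}

The following consequence contains Theorems 5.2 and 5.4 of \cite{PPS}.

\begin{corollary}
Let $\Ga$ be an infinite finitely generated subgroup of a connected Lie group, with the discrete topology. Then no automorphism of $\Ga$ acts expansively on $\Sub^c_\Ga$. This applies to lattices in connected noncompact Lie groups and to infinite polycyclic groups.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{expa} with Proposition~\ref{roots}\,$(b)$. A lattice in a noncompact group is infinite, since the Haar measure of the group is infinite. Polycyclic groups are covered as in Corollary~\ref{poly}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Au} L.~Auslander, On a problem of Philip Hall, Ann.\ of Math.\ 86 (1967), 112--116.

\bibitem{BP} R.~Benedetti and C.~Petronio, {\it Lectures on Hyperbolic Geometry}, Springer, 1992.

\bibitem{CLS} D.~Chatterjee, H.~Lekharu and R.~Shah, Dynamics of actions of automorphisms on the space of one-parameter subgroups of a torus and applications, arXiv:2511.04111.

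\bibitem{CS} D.~Chatterjee and R.~Shah, Characterisation of distal actions of automorphisms on the space of one-parameter subgroups of Lie groups, arXiv:2406.01237.

\bibitem{Da} S.~G.~Dani, A simple proof of Borel's density theorem, Math.\ Z.\ 174 (1980), 81--94.

\bibitem{Ei} D.~Eisenbud, {\it Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem{Fu} H.~Furstenberg, A note on Borel's density theorem, Proc.\ Amer.\ Math.\ Soc.\ 55 (1976), 209--212.

\bibitem{GS} T.~Gelander and R.~Slutsky, On the minimal size of a generating set of lattices in Lie groups, J.\ Lie Theory 30 (2020); arXiv:1903.04828.

\bibitem{Iw} T.~Iwamoto, Lattices and automorphisms of Lie groups, Osaka J.\ Math.\ 25 (1988), 233--242.

\bibitem{KM} M.~I.~Kargapolov and Ju.~I.~Merzljakov, {\it Fundamentals of the Theory of Groups}, Springer, 1979.

\bibitem{Kn} A.~W.~Knapp, {\it Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

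\bibitem{LS} H.~Lekharu and R.~Shah, On the existence of automorphisms acting expansively on the space of one-parameter subgroups of connected Lie groups, arXiv:2611.09352.

\bibitem{Ni} B.~Nica, Linear groups -- Malcev's theorem and Selberg's lemma, arXiv:1306.2385.

\bibitem{PPS} R.~Palit, M.~B.~Prajapati and R.~Shah, Dynamics of actions of automorphisms of discrete groups $G$ on $\Sub_G$ and applications to lattices in Lie groups, Groups Geom.\ Dyn.\ 17 (2023), 185--213. Statement numbers refer to the October 2020 version, arXiv:2010.12958.

\bibitem{PaS} R.~Palit and R.~Shah, Distal actions of automorphisms of nilpotent groups $G$ on $\Sub_G$ and applications to lattices in Lie groups, Glasgow Math.\ J.\ 63 (2021); arXiv:1912.01446.

\bibitem{PrS} M.~B.~Prajapati and R.~Shah, Expansive actions of automorphisms of locally compact groups $G$ on $\Sub_G$, arXiv:1910.10558.

\bibitem{SY} R.~Shah and A.~K.~Yadav, Distal actions of automorphisms of Lie groups $G$ on $\Sub_G$, arXiv:1909.04397.

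\bibitem{Sw} R.~G.~Swan, Representations of polycyclic groups, Proc.\ Amer.\ Math.\ Soc.\ 18 (1967), 573--574.

\end{thebibliography}

\end{document}
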